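\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{Example}{Example}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sExt}{\mathcal{E}\!\mathit{xt}}
\newcommand{\sHom}{\mathcal{H}\!\mathit{om}}
\newcommand{\sEnd}{\mathcal{E}\!\mathit{nd}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
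\newcommand{\cU}{\mathcal{U}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{A duality for Prym curves of genus eleven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\begin{center}
\textbf{Abstract}
\end{center}
We attach to a general Prym curve of genus $11$ a dual Prym curve,
supported on a different curve of genus $11$. This gives a birational
involution of the moduli space $\cR_{11}$, and a second dominant map
from $\cR_{11}$ to $\cM_{11}$. We show that the fibers of $\cR_{11}$
over the moduli space of K3 surfaces are of general type. We also
determine all birational maps between the universal Picard varieties
$P_{d,11}$. The rigidity known in genus at least $12$ fails here: for
instance, $P_{2,11}$ is birational to $P_{6,11}$, and $P_{3,11}$ to
$P_{7,11}$.
\vspace{0.5cm}

\noindent
\textsc{Mathematics Subject Classification (2020)}: 14H10, 14H40,
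14J28, 14E07.
\end{small}

\subsection*{Introduction}
Let $\cR_g$ be the moduli space of smooth Prym curves, that is, of pairs
$(C,\eta)$ where $C$ has genus $g$ and $\eta\in\Pic C$ has order exactly
two. Let $p\colon\cR_g\to\cM_g$ be the forgetful map. Over the locus of
curves without automorphisms, $\cR_g$ is a subvariety of the universal
Picard variety $P_{0,g}$, and the moduli space of spin curves is a
subvariety of $P_{g-1,g}$. Ballico, Casagrande and Fontanari
\cite{BCF} extended the first inclusion to the compactifications, and
compared the two situations.

This paper is about the birational geometry of these inclusions. For
$g\geq 12$ the ambient varieties are rigid: every birational map
$P_{d,g}\dashrightarrow P_{d',g}$ has the form
$(C,L)\mapsto(C,L^{\pm1}\otimes K_C^{\,n})$. This is due to Bini,
Fontanari and Viviani \cite{BFV}, with a restriction on $d$ for $g\le 21$
which was removed by Casalaina-Martin, Kass and Viviani \cite{CKV}. In
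particular, all birational automorphisms of $P_{0,g}$ fix $\cR_g$
pointwise. We show that genus $11$ behaves differently, and we describe
the difference completely.

In Section~\ref{dual} we construct the dual of a general Prym curve
$(C,\eta)$ of genus $11$. By Mukai \cite{Muk96}, the stable rank two
bundles on $C$ with canonical determinant and seven sections form a K3
surface $\wh S$. We prove that
\[
\wh C=\{E\in\wh S\ |\ H^0(C,E\otimes\eta)\neq0\}
\]
is a smooth curve of genus $11$, that it carries a natural line bundle
$\wh\eta$ of order two, and that the same construction applied to
$(\wh C,\wh\eta)$ gives back $(C,\eta)$. Thus $\cR_{11}$ has a birational
involution which does not respect the fibers of $p$. In fact the two
curves $C$ and $\wh C$ together determine $\eta$ (Theorem~\ref{main}).

In Section~\ref{can} we consider the fibration of $\cR_{11}$ over the
moduli space $\cF_{11}$ of polarized K3 surfaces of genus $11$. The
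canonical class of its fibers is symmetric in $C$ and $\wh C$, and the
fibers are of general type (Theorem~\ref{gentype}). For odd spin curves
the corresponding fibers are uniruled \cite{FV14}.

Section~\ref{bir} contains the list of all birational maps between the
varieties $P_{d,11}$ (Theorem~\ref{class}). There are nine birational
classes, where the statement for $g\geq12$ would predict eleven. The list
also shows that the duality of Prym curves has no counterpart on the
Picard variety containing the spin curves.

The duality of K3 surfaces on which everything rests is Mukai's
\cite{Muk96,Muk99}. The use of a Fourier--Mukai transform to produce a
Lagrangian fibration on a moduli space of sheaves goes back to
Markushevich \cite{Mark} and Sawon \cite{Saw}, and was made systematic by
Bayer and Macr\`\i\ \cite{BM}. The points of order two over a linear
system on a fixed K3 surface were studied, as the fixed locus of an
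involution, in \cite{FMOS}. The condition $H^0(E\otimes\eta)\ne0$ was used
by Farkas, Jensen and Payne \cite{FJP} in genus $13$, and in \cite{NBN} in
genus $16$. There the bundles $E$ are finite in number, and the condition
defines a divisor in $\cR_g$.

Two questions are left open. The space $\cR_g$ is uniruled for $g\le9$
(see \cite{FV24}) and of general type for $g\geq13$
\cite{FL,Bru,FJP,NBN}; our results do not determine the Kodaira dimension
of $\cR_{11}$. Nor do we treat birational maps between the varieties
$P_{d,10}$, which are the only remaining universal Picard varieties of
non-negative Kodaira dimension.

The ground field is $\C$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Prym curves and Mukai duality}\label{dual}
{\bf \ref{dual}.1. The dual surface.}
Throughout, $S$ is a K3 surface with $\Pic S=\Z H$ and $H^2=20$. All
curves in $|H|\simeq\PP^{11}$ are integral, of arithmetic genus $11$. The
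only Hodge isometries of the transcendental lattice of $S$ are $\pm1$,
and $S$ has no non-trivial automorphisms (\cite{Huy}, Chapters 3 and 15).
We write $(r,a,t)$ for the Mukai vector $(r,aH,t)$, so that
\[
\langle(r,a,t),(r',a',t')\rangle=20aa'-rt'-r't.
\]

Let $\wh S$ be the moduli space of stable sheaves on $S$ with Mukai
vector $(2,1,5)$. We recall its properties from \cite{Muk96,Muk99}.
\begin{enumerate}[$\bullet$]
\item $\wh S$ is a K3 surface with $\Pic\wh S=\Z\wh H$ and $\wh H^2=20$.
Its points are slope stable bundles $E$ with $\det E=H$, $c_2(E)=7$ and
$h^0(E)\geq\chi(E)=7$.
\item There is a universal bundle $\cE$ on $S\times\wh S$, unique up to
isomorphism if we require $\det\cE=H\boxtimes\wh H$. It is the kernel of
an equivalence of derived categories.
\item The situation is symmetric: $x\mapsto\cE_x:=\cE|_{\{x\}\times\wh S}$
identifies $S$ with the moduli space of stable sheaves on $\wh S$ with
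Mukai vector $(2,1,5)$.
\end{enumerate}
Call $q$ and $\wh q$ the projections of $S\times\wh S$ to $S$ and
$\wh S$, and set
\[
\Psi(\cA)=\wh H^{-1}\otimes R\wh q_*(\cE\otimes q^*\cA)[1],
\qquad
D(\cA)=R\sHom(\cA,H^{-1})[1].
\]
The functors $\wh\Psi$ and $\wh D$ are defined by exchanging $S$ and
$\wh S$.

\begin{Lemma}\label{functors}
We have $\wh\Psi\circ\Psi\simeq\mathrm{id}$,
$\Psi\circ\wh\Psi\simeq\mathrm{id}$ and
$\wh D\circ\Psi\simeq\Psi\circ D$.
\end{Lemma}
\begin{proof}
Since $\cE$ has rank two,
$\cE^\vee\simeq\cE\otimes(H\boxtimes\wh H)^{-1}$. The inverse of the
equivalence with kernel $\cE$ has kernel $\cE^\vee[2]$, and this gives
the first two formulas. By Grothendieck duality for $\wh q$,
\[
\wh D\Psi(\cA)=\big(R\wh q_*(\cE\otimes q^*\cA)\big)^\vee
\simeq R\wh q_*(\cE^\vee\otimes q^*\cA^\vee)[2]\simeq\Psi D(\cA).\qedhere
\]
\end{proof}

\bigskip

\noindent{\bf \ref{dual}.2. The transform of a line bundle.}
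Let $M_d(S)$ be the moduli space of stable sheaves on $S$ with Mukai
vector
\[
v_d=(0,1,d-10).
\]
Its points are the torsion free sheaves of rank one and degree $d$ on the
curves of $|H|$. It is a smooth projective symplectic variety of
dimension $22$, and we denote by $\pi\colon M_d(S)\to|H|$ the support
morphism. The functor $D$ induces a regular involution of $M_0(S)$ over
$|H|$, which sends a line bundle $L$ on a curve $C$ to $L^{-1}$.

For $\cA\in M_0(S)$ and $E\in\wh S$ we have
$\chi(E\otimes\cA)=2\chi(\cA)+H^2=0$. Consider the open set
\[
U=\{\cA\in M_0(S)\ |\ H^0(E\otimes\cA)=0\text{ for some }E\in\wh S\},
\]
and the analogous open set $\wh U\subset M_0(\wh S)$. By stability
$H^0(E\otimes H^{-1})=0$, so $h^0(E|_C)\geq7$ for all $E$ and all
$C\in|H|$. Hence $U$ does not meet the zero section
$\{\cO_C\ |\ C\in|H|\}$, and the same holds for $\wh U$.

\begin{Proposition}\label{transform}
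The functor $\Psi$ induces an isomorphism $U\to\wh U$, which intertwines
$D$ and $\wh D$. The support of $\Psi(\cA)$ is
$\{E\in\wh S\ |\ H^0(E\otimes\cA)\neq0\}$.
\end{Proposition}
\begin{proof}
The derived fiber of $\Psi(\cA)$ at $E$ is $R\Gamma(E\otimes\cA)[1]$. So
$\Psi(\cA)$ is locally represented by a map $K^{-1}\to K^0$ of vector
bundles of the same rank, which degenerates exactly where
$H^0(E\otimes\cA)\ne0$. If $\cA\in U$ this map is injective. Then
$\Psi(\cA)$, which is not zero, is a pure sheaf of dimension one.

Let $(0,a,t)$ be its Mukai vector, with $a>0$. An equivalence preserves
the Mukai pairing, so $20a^2=v_0^2=20$. Thus $\Psi(\cA)$ is a torsion
free sheaf of rank one on a curve of $|\wh H|$. Take $x\in S$ outside the
support of $\cA$. Since $\wh\Psi\Psi(\cA)\simeq\cA$, we get
$R\Gamma(\cE_x\otimes\Psi(\cA))=0$. This shows that $2t+20=0$ and that
$\Psi(\cA)\in\wh U$.

The same two-term complex shows that $\Psi$ takes flat families in $U$ to
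flat families. So it defines a morphism, and we conclude by
Lemma~\ref{functors}.
\end{proof}

\bigskip

\noindent{\bf \ref{dual}.3. Points of order two.}
The fixed locus $\Fix D\subset M_0(S)$ is smooth. Over the smooth curves
of $|H|$ it is the finite \'etale cover of square roots of $\cO_C$. Let
$R(S)$ be the closure of the set of non-trivial square roots on smooth
curves. It is a union of connected components of $\Fix D$, all of
dimension $11$.

In order to transform Prym curves we need two facts: that $R(S)$ meets
$U$, and that its image does not lie over the singular curves of
$|\wh H|$.

\begin{Lemma}\label{theta}
Let $C\in|H|$ be smooth and let $E\in\wh S$. Then there exists
$\eta\in\Pic C$ of order two such that $H^0(C,E\otimes\eta)=0$.
\end{Lemma}
\begin{proof}
We first check that $E|_C$ is stable. Let $B$ be a quotient line bundle of
$E|_C$, and let $F$ be the kernel of $E\to B$ on $S$. Then $c_1(F)=0$ and
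$c_2(F)=\deg B-13$. A rank one subsheaf of $F$ of positive slope would
have first Chern class $mH$ with $m\geq1$, and would destabilize $E$. So
$F$ is slope semistable, and Bogomolov's inequality gives
$\deg B\geq13>10$.

By Raynaud \cite{Ray}, a semistable bundle of rank two and slope $g-1$
has a theta divisor. So the locus
\[
\Theta_E=\{L\in J(C)\ |\ H^0(C,E\otimes L)\neq0\}
\]
is the zero locus of a non-zero section of a line bundle $\mathcal L$ on
the Jacobian $J(C)$, whose class is twice the principal polarization. The
theta group of $\mathcal L$ covers the translations by $J(C)[2]$ and acts
irreducibly on $H^0(\mathcal L)$. The sections vanishing on all of
$J(C)[2]$ form an invariant subspace. It is proper, because $\mathcal L$
has no base points; hence it is zero. Therefore some $\eta\in J(C)[2]$
lies outside $\Theta_E$, and $\eta\neq\cO_C$ since $h^0(E|_C)\geq7$.
\end{proof}

For the next statement compare \cite{FMOS}, Section~4.

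\begin{Lemma}\label{horizontal}
Every component $Y$ of $\Fix D$ of dimension $11$ dominates $|H|$.
\end{Lemma}
\begin{proof}
Let $\cA$ be a general point of $Y$, let $C$ be its support, and let
$\gamma$ be the geometric genus of $C$. Write $\sEnd\cA=\nu_*\cO_{C'}$,
where $\nu\colon C'\to C$ is a partial normalization.

We compute the rank of $d\pi$ at $\cA$. Set $\cT=\sExt^1_S(\cA,\cA)$. Then
$d\pi$ is the composition
\[
\Ext^1_S(\cA,\cA)\longrightarrow H^0(\cT)\longrightarrow H^0(\cO_C(C)).
\]
The first map is onto because $H^2(\sEnd\cA)=0$. The second comes from a
map of sheaves $\cT\to\cO_C(C)$, the derivative of the determinant of a
local presentation of $\cA$, which is an isomorphism on the smooth locus
of $C$. So the image of $d\pi$ is $H^0(\cT/\mathrm{torsion})$. Since
$\cA$ has homological dimension one,
\[
\cT\simeq\sExt^1_S(\cA,\cO_S)\otimes\cA\simeq\sHom_C(\cA,\omega_C)\otimes\cA,
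\]
and therefore $\sHom_C(\cT,\omega_C)\simeq\sEnd\cA$. By Serre duality on
$C$, the rank of $d\pi$ is $h^1(\sEnd\cA)=p_a(C')$.

As $\pi\circ D=\pi$, the map $d\pi$ kills the $(-1)$-eigenspace of $dD$.
So its restriction to $T_{\cA}Y$, which is the $(+1)$-eigenspace, still
has rank $p_a(C')$. Thus $\dim\pi(Y)=p_a(C')$. On the other hand, a
family of integral curves of geometric genus $\gamma$ on a K3 surface has
dimension at most $\gamma$ (see \cite{DS}, Section~4). We get
$p_a(C')=\gamma$, so $C'$ is the normalization of $C$.

Hence $\cA=\nu_*L$ for a line bundle $L$ on $C'$, and the condition
$D\cA\simeq\cA$ reads $L^{2}\simeq K_{C'}\otimes\nu^*H^{-1}$. This has
finitely many solutions, so $\pi|_Y$ is generically finite onto its
image, and $\dim\pi(Y)=11$.
\end{proof}

\bigskip

\noindent{\bf \ref{dual}.4. The involution.}
By Mukai's theorem \cite{Muk96}, the moduli space of pairs $(S,C)$, with
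$(S,H)\in\cF_{11}$ and $C\in|H|$, maps birationally to $\cM_{11}$.
Moreover, for a general pair, restriction to $C$ identifies $\wh S$ with
the surface of bundles on $C$ described in the Introduction. We obtain
dominant rational maps from $\cM_{11}$, $\cR_{11}$ and $P_{d,11}$ to
$\cF_{11}$.

We pass from one surface to the moduli space by Galois descent. Let
$k=\C(\cF_{11})$. Its algebraic closure $\bar k$ is isomorphic to $\C$ as
a field. The \emph{generic surface}, that is, the K3 surface $S$ over
$\bar k$ given by the generic point of $\cF_{11}$, has Picard group
$\Z H$. So everything above applies to it. Since $S$ has no
automorphisms, after shrinking $\cM_{11}$ the geometric generic fibers of
$P_{d,11}$ and $\cR_{11}$ over $\cF_{11}$ are dense open subsets of
$M_d(S)$ and $R(S)$.

The construction of $\wh S$ commutes with field automorphisms, and is
symmetric. Hence $S\mapsto\wh S$ is a birational involution $\epsilon$ of
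$\cF_{11}$. We shall use the following principle:
\begin{enumerate}[$\bullet$]
\item {\em for the generic surface $S$, a birational map from $M_d(S)$ to
$M_{d'}(S)$, or to $M_{d'}(\wh S)$, comes from a birational map
$P_{d,11}\dashrightarrow P_{d',11}$ over the identity, or over
$\epsilon$, if and only if it is invariant under
$\mathrm{Gal}(\bar k/k)$.}
\end{enumerate}

\begin{Theorem}\label{main}
Let $(C,\eta)$ be a general Prym curve of genus $11$, and let $S$ be the
K3 surface containing $C$.
\begin{enumerate}[(i)]
\item The locus $\wh C=\{E\in\wh S\ |\ H^0(C,E\otimes\eta)\neq0\}$ is a
smooth curve of genus $11$, and $\wh\eta:=\Psi(\eta)$ is a line bundle of
order two on $\wh C$.
\item The map $\iota\colon(C,\eta)\mapsto(\wh C,\wh\eta)$ is a birational
involution of $\cR_{11}$. It is the restriction of a birational
involution of $P_{0,11}$, which commutes with $L\mapsto L^{-1}$.
\item The map
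$(p,\,p\circ\iota)\colon\cR_{11}\dashrightarrow\cM_{11}\times\cM_{11}$ is
birational onto its image.
\end{enumerate}
\end{Theorem}
\begin{proof}
Let $S$ be the generic surface. By Lemma~\ref{theta}, $U$ meets $R(S)$;
in particular it is not empty. The normalized bundle $\cE$ is unique up
to isomorphism, so $U$ and the isomorphism $\Psi\colon U\to\wh U$ are
Galois invariant. Thus $\Psi$ descends to a birational automorphism of
$P_{0,11}$ over $\epsilon$. By Lemma~\ref{functors} it is an involution,
and it commutes with $L\mapsto L^{-1}$.

Since $\cR_{11}$ is irreducible, the components of $R(S)$ are Galois
conjugate, so all of them meet $U$. By Proposition~\ref{transform}, each
of them is mapped birationally onto a component of $\Fix\wh D$ of
dimension $11$. This component dominates $|\wh H|$ by
Lemma~\ref{horizontal}. It meets $\wh U$, so it is not the zero section.
Hence it is a component of $R(\wh S)$. The same argument applies to
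$\wh\Psi$, and (i) and (ii) follow.

The monodromy group of $p$ is $\mathrm{Sp}_{22}(\mathbb F_2)$, acting on
the non-zero vectors. The stabilizer of a vector has three orbits, of
sizes $1$, $2^{21}-2$ and $2^{21}$. Neither $2^{21}-1$ nor $2^{21}+1$
divides $2^{22}-1$, so the action is primitive. In other words, there is
no field strictly between $\C(\cM_{11})$ and $\C(\cR_{11})$.

If (iii) were false, $p\circ\iota$ would therefore factor through $p$. For
general $C$, all the $\eta$ of order two would give isomorphic curves
$\wh C$. These are general in moduli by (ii). By Mukai's theorem, and
since $\wh S$ has no automorphisms, they would be one and the same curve
in $\wh S$. Any point $E$ of this curve contradicts Lemma~\ref{theta}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The canonical class of the fibers}\label{can}
The fibers of $\cM_{11}\dashrightarrow\cF_{11}$ are birational to
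projective spaces, and those of $P_{0,11}\dashrightarrow\cF_{11}$ to
varieties with trivial canonical class. For Prym curves we have:

\begin{Theorem}\label{gentype}
Every component of a general fiber of $\cR_{11}\dashrightarrow\cF_{11}$
is of general type.
\end{Theorem}

In particular, if $\cR_{11}$ is uniruled, then the K3 surface must vary
along the covering rational curves.

Set $h=\pi^*\cO(1)$ on $M_0(S)$. For $E\in\wh S$, the inverse of the
determinant of $R\Gamma(E\otimes\cA)$ is a line bundle on $M_0(S)$, with
a section vanishing exactly where $H^0(E\otimes\cA)\ne0$. Let $\wh h$ be
its numerical class, which does not depend on $E$. On $U$ this is the
pull-back of the hyperplane class of $|\wh H|$, by
Proposition~\ref{transform}.

\begin{Proposition}\label{formula}
Let $Y$ be a component of $\Fix D$ which dominates $|H|$. Then $K_Y$ is
numerically equivalent to $2(h+\wh h)|_Y$.
\end{Proposition}
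\begin{proof}
Let $B\to Y$ be a morphism from a smooth projective curve. The Brauer
group of $B$ is trivial, so the morphism is given by a flat family $\cA$
on $S\times B$. Let $o$ and $b$ be the pull-backs of the classes of a
point of $S$ and of $B$, and let $\rho\colon S\times B\to B$ be the
projection. We have $c_1(\cA)=H+mb$, where $m=h\cdot B$.

The members of the family are stable and fixed by $D$. Hence
\begin{equation}\label{selfdual}
\cA^\vee[1]\simeq\cA\otimes\cU,\qquad\cU=H\boxtimes\xi,
\end{equation}
for some $\xi\in\Pic B$. Put $u=c_1(\cU)$. By \eqref{selfdual}, the class
$\ch(\cA)e^{u/2}$ has no components of even codimension, so
\[
\ch(\cA)\,e^{u/2}=H+mb+\tau\,ob\qquad\text{for some }\tau\in\mathbb Q.
\]
For $E\in\wh S$ we have $\ch(E)=2+H+3o$, hence $\ch(E)e^{-H/2}=2-2o$. By
Grothendieck--Riemann--Roch,
\begin{equation}\label{hhat}
\wh h\cdot B=-\int(2-2o)(1+2o)(H+mb+\tau\,ob)\,e^{-c_1(\xi)/2}
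=-(2\tau+2m).
\end{equation}

Along $Y$ the tangent bundle $T$ of $M_0(S)$ splits into the eigenbundles
$T^+=T_Y$ and $T^-$ of $dD$. By \eqref{selfdual},
\[
R\rho_*R\sHom(\cA,\cA)[1]\simeq R\rho_*(\cA\otimes^{L}\cA\otimes\cU).
\]
The cohomology sheaves of this complex are $\cO_B$, $T|_B$ and $\cO_B$,
in degrees $-1$, $0$ and $1$. The exchange of the two factors $\cA$
induces an involution $\sigma$ of $T$. It is defined along all of $Y$, by
means of local universal families.

We claim that $\sigma=dD$. Up to sign, both send an extension class to
its transpose with respect to \eqref{selfdual}. So $\sigma=\pm dD$, and
the sign is constant on $Y$. At a line bundle $\eta$ on a smooth curve
$C$, the surjection $d\pi\colon T\to H^0(C,\eta\otimes\eta\otimes H)$ is
invariant under both involutions. This proves the claim.

The difference between the symmetric and the exterior square of $\cA$ is
the Adams operation $\psi^2\cA$, which multiplies $\ch_i$ by $2^i$.
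Therefore
\[
\deg T^+|_B-\deg T^-|_B=\int(2H+2mb+8\tau\,ob)(1+2o)=8\tau+4m.
\]
The sum of the two degrees is zero, because $M_0(S)$ is symplectic. So
$K_Y\cdot B=-(4\tau+2m)$, and by \eqref{hhat} this equals
$2(h+\wh h)\cdot B$.
\end{proof}

\begin{Example}
Let $B$ be a line in the zero section $Y\simeq\PP^{11}$. Then $\cA$ is
the structure sheaf of a divisor of class $H+b$, so $m=1$ and
$\tau=(H+b)^3/24=5/2$. The proof above gives $K_Y\cdot B=-12$, as it
should.
\end{Example}

\begin{proof}[Proof of Theorem \ref{gentype}]
Let $S$ be the generic surface and let $Y$ be a component of $R(S)$. It
is smooth and projective. The class $h|_Y$ is big, because $Y\to|H|$ is
generically finite. We saw in the proof of Theorem~\ref{main} that $Y$
meets $U$, so $\wh h|_Y$ is the class of an effective divisor. By
Proposition~\ref{formula}, $K_Y$ is big.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
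\section{Birational maps between Picard varieties}\label{bir}
The maps $L\mapsto L^{\pm1}\otimes K_C^{\,n}$ identify $P_{d,11}$ with
$P_{d',11}$ when $d'\equiv\pm d$ modulo $20$. So from now on we assume
$0\le d,d'\le10$. For $d=0$ and $d=10$ we call \emph{inversion} the
involution $L\mapsto L^{-1}$, respectively
$L\mapsto K_C\otimes L^{-1}$.

\begin{Theorem}\label{class}
For $0\le d<d'\le10$, the varieties $P_{d,11}$ and $P_{d',11}$ are
birational if and only if $(d,d')$ is $(2,6)$ or $(3,7)$. The groups of
birational automorphisms are
\[
\Bir(P_{d,11})\simeq
\begin{cases}
\Z/2\times\Z/2&\text{if }d=0,\\
\Z/2&\text{if }d=4,5,10,\\
\{1\}&\text{if }d=1,2,3,6,7,8,9.
\end{cases}
\]
For $d=0$ the group is generated by the inversion and the involution of
Theorem~\ref{main}. Among all these birational maps, only the identities
and the two inversions commute with the projections to $\cM_{11}$.
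\end{Theorem}

The proof occupies the remainder of the paper. We first solve the problem
for a single surface $S$, where it becomes a question on lattices.

Let $\wt H(S)$ be the Mukai lattice of $S$, with its Hodge structure. Its
algebraic part is the lattice $N=\Z^3$ of 1.1, which is even, has
discriminant of absolute value $20$, and does not depend on $S$. Put
$f=(0,0,1)$. We say that $u\in N$ is a \emph{wall class} for $d$ if
\[
u^2=-2,\ \ \langle u,v_d\rangle=0,\qquad\text{or}\qquad
u^2=0,\ \ \langle u,v_d\rangle\in\{\pm1,\pm2\}.
\]
We need the following known results. Here $S'$ is another K3 surface of
Picard rank one and degree $20$.
\begin{enumerate}[(a)]
\item $M_d(S)$ is deformation equivalent to the Hilbert scheme of $11$
points on a K3 surface. There is a Hodge isometry
$H^2(M_d(S),\Z)\simeq v_d^\perp\subset\wt H(S)$, under which
$\pi^*\cO(1)$ corresponds to $\pm f$ (\cite{Yos}; see also \cite{BM},
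Section~11).
\item A birational map $M_d(S)\dashrightarrow M_{d'}(S')$ induces a Hodge
isometry on $H^2$ which respects the positive and the movable cones, and
extends to the Mukai lattices (\cite{Mar}, Theorem~9.8). The map is
determined by this isometry (\cite{Bea}, Proposition~10, and \cite{HT},
Theorem~2.1).
\item The interior of the movable cone of $M_d(S)$ is one of the chambers
cut out in the positive cone by the hyperplanes $u^\perp$, where $u$ is a
wall class for $d$ (\cite{BM}, Theorem~12.3).
\item If the movable cones of $M_d(S)$ and $M_{d'}(S')$ contain the whole
positive cones, then every Hodge isometry on $H^2$ which respects the
positive cones and extends to the Mukai lattices is induced by a
birational map (\cite{Mar}, Theorems 1.6 and 9.8; the hypothesis excludes
prime exceptional divisors).
\end{enumerate}

\begin{Lemma}\label{extend}
Let $\phi$ be an isometry of $N$. Up to isomorphism, there is exactly one
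pair formed by a surface $S'$ and a Hodge isometry
$\wt H(S)\to\wt H(S')$ which restricts to $\phi$. The surface $S'$ is
either $S$ or $\wh S$, and these two are not isomorphic.
\end{Lemma}
\begin{proof}
The discriminant group of $N$ is generated by $\frac1{20}(0,1,0)$, and
its isometries are the multiplications by $\pm1$ and $\pm11$. Let $\psi$
be the restriction to $N$ of the Hodge isometry
$\wt H(S)\to\wt H(\wh S)$ induced by $\Psi$. Applying $\Psi$ to a
skyscraper sheaf and to a point of $U$, we find $\psi(f)=-(2,-1,5)$ and
$\psi(v_0)=v_0$. Hence
\[
\psi(0,1,0)=\psi(v_0+10f)=(-20,11,-60),
\]
and $\psi$ acts on the discriminant group as $11$. A Hodge isometry of
$\wt H(S)$ to itself is $\pm1$ on the transcendental lattice, hence on
the discriminant group. So $\wh S\not\simeq S$.

One of $\phi$ and $\phi\psi^{-1}$ acts as $\pm1$ on the discriminant
group, and extends to the Mukai lattice by $\pm1$ on the transcendental
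part. This proves existence, with $S'=S$ or $S'=\wh S$. Two extensions of
$\phi$ differ by a Hodge isometry which is the identity on $N$. By the
Torelli theorem this comes from an isomorphism of polarized surfaces.
\end{proof}

\begin{Lemma}\label{walls}
Wall classes for $d$ exist if and only if $d\in\{1,8,9,10\}$.
\end{Lemma}
\begin{proof}
Put $s=d-10$ and $u=(r,a,t)$, so that $\langle u,v_d\rangle=20a-rs$.

Suppose $u^2=-2$ and $20a=rs$. Then $rt=10a^2+1$, so $r$ is prime to
$20a$. It also divides $20a$; hence $r=\pm1$ and $d=10$.

Suppose $u^2=0$ and $20a=rs+c$, with $c\in\{\pm1,\pm2\}$. Then $r\neq0$,
and we may assume $r>0$. From $rt=10a^2$ we get $(rs+c)^2=40rt$, so $r$
divides $c^2$. If $r=1$, then $s\equiv-c$ modulo $20$, and $d$ is $8$ or
$9$. If $r=2$, then $c=\pm2$ and $s\equiv\pm1$ modulo $10$, so $d$ is $1$
or $9$. The case $r=4$, $c=\pm2$ is impossible modulo $4$.

Conversely, take $u=(2,-1,5)$ for $d=1$, $u=(1,0,0)$ for $d=8,9$, and
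$u=(1,0,1)$ for $d=10$.
\end{proof}

The lattice $v_d^\perp\cap N$ has signature $(1,1)$ and contains the
isotropic vector $f$. So, up to sign, it contains exactly one other
primitive isotropic vector $w_d$.

\begin{Lemma}\label{isometries}
Consider, up to sign, the isometries $\phi$ of $N$ with
$\phi(v_d)=\pm v_{d'}$.
\begin{enumerate}[(i)]
\item If $\phi(f)=\pm f$, then $d=d'$. There are at most two such $\phi$
for $d\in\{0,10\}$, and only the identity for the other values of $d$.
\item Let $d\notin\{1,8,9,10\}$. There exists $\phi$ with
$\phi(w_d)=\pm f$ if and only if $(d,d')$ is one of
\[
(0,0),\ (2,6),\ (3,7),\ (4,4),\ (5,5),\ (6,2),\ (7,3).
\]
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $w\in v_d^\perp\cap N$ be isotropic, and let $e\in N$ satisfy
$\langle e,w\rangle=1$. The vectors $w$ and $e$ span a unimodular plane,
whose orthogonal complement is generated by a vector of square $20$. It
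follows that $(w,v_d)$ is a basis of $w^\perp$, and that $(w,v_d,e)$ is a
basis of $N$. So the class of
\[
\delta(w)=10+\langle e,v_d\rangle
\]
modulo $20$ does not depend on $e$. Up to sign, it is unchanged when we
replace $w$ or $v_d$ by its opposite. Taking $e=(-1,0,0)$ we find
$\delta(f)=d$.

We claim that there is $\phi$ with $\phi(w)=\pm f$ and
$\phi(v_d)=\pm v_{d'}$ if and only if $\delta(w)\equiv\pm d'$. The
condition is necessary by the above. If it holds, add to $e$ a multiple
of $v_d$ so that $\langle e,\pm v_d\rangle=d'-10$, and then a multiple of
$w$ so that $e^2=0$. The bases $(w,\pm v_d,e)$ and
$(f,v_{d'},(-1,0,0))$ now have the same Gram matrix, and the claim is
proved.

For $w=f$ we get $d=d'$. Normalize $\phi$ by $\phi(f)=f$. It is
determined by its restriction to $f^\perp$: an isometry which is the
identity on $f^\perp$ moves $e$ by a multiple of $f$, and this multiple
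is zero since $e^2$ is preserved. So there is at most one $\phi$ besides
the identity, and it has $\phi(v_d)=-v_d$. This forces
$d-10\equiv10-d$ modulo $20$, and (i) follows.

Statement (ii) follows from the claim and from the table below.
\[
\begin{array}{c|c|c|c|c}
d&w_d&e&\delta(w_d)&d'\\ \hline
0&(2,-1,5)&(-1,0,2)&0&0\\
2&(5,-2,8)&(-2,0,3)&-6&6\\
3&(40,-14,49)&(-9,0,11)&-53&7\\
4&(10,-3,9)&(1,0,-1)&16&4\\
5&(8,-2,5)&(3,0,-2)&25&5\\
6&(5,-1,2)&(2,0,-1)&18&2\\
7&(40,-6,9)&(-9,0,2)&-17&3
\end{array}
\]
\end{proof}

\begin{Proposition}\label{onesurface}
The birational maps $M_d(S)\dashrightarrow M_{d'}(S')$, where $S'$ ranges
over the K3 surfaces of Picard rank one and degree $20$, are the
following:
\begin{enumerate}[(i)]
\item the identities, and the inversions for $d=0$ and $d=10$;
\item the maps $\Psi$ and $\Psi\circ D$, for $d=d'=0$;
\item exactly one further map for each of the pairs $(2,6)$, $(6,2)$,
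$(3,7)$, $(7,3)$, $(4,4)$, $(5,5)$.
\end{enumerate}
In all cases $S'$ is $S$ or $\wh S$. The maps in (ii) and (iii) do not
preserve the class $\pi^*\cO(1)$.
\end{Proposition}
\begin{proof}
By (b), a birational map gives an isometry $\phi$ of $N$ with
$\phi(v_d)=\pm v_{d'}$. This $\phi$ is well defined, because the
reflection in $v_d$ does not preserve the unimodular lattice $\wt H(S)$.
By Lemma~\ref{extend} and (b), $\phi$ determines $S'$ and the map. Exactly
one of $\pm\phi$ respects the positive cones, so it is enough to know
$\phi$ up to sign.

Either $\phi(f)=\pm f$ or $\phi(w_d)=\pm f$. The maps in (i) are of the
first kind, and by Lemma~\ref{isometries}(i) there are no others of this
kind.

Let $d\in\{1,8,9,10\}$. The projection to $v_d^\perp$ of a wall class has
negative square, so its wall separates the two boundary rays of the
positive cone. By (c), the ray of the nef class $\pi^*\cO(1)$ is then the
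only isotropic ray in the closed movable cone of $M_d(S)$. Hence every
birational map is of the first kind.

For the remaining values of $d$, Lemma~\ref{isometries}(ii) lists the
possible $d'$ for a map of the second kind. By Lemma~\ref{walls} there
are no wall classes for $d$ or $d'$. So by (c), (d) and
Lemma~\ref{extend}, such a map exists for each pair in the list. Two of
them differ by a map of the first kind. Thus there are two for $d=0$, and
one in each of the other cases. Finally, $\Psi$ and $\Psi\circ D$ are of
the second kind. Otherwise they would be among the maps in (i), whereas
$\wh S\not\simeq S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
The Kodaira dimension of $P_{d,11}$ is $19$ for every $d$
(\cite{CKV}, after \cite{FV13} and \cite{BFV}). The general fiber of
$P_{d,11}\dashrightarrow\cF_{11}$ is irreducible and birational to a
variety with trivial canonical bundle. So all ratios of pluricanonical
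forms belong to $\C(\cF_{11})$. As $\dim\cF_{11}=19$, the field
$\C(\cF_{11})$ is the algebraic closure in $\C(P_{d,11})$ of the field
generated by these ratios.

Consequently, every birational map $P_{d,11}\dashrightarrow P_{d',11}$
covers a birational automorphism of $\cF_{11}$. It is determined by its
restriction to the geometric generic fiber, which is one of the maps of
Proposition~\ref{onesurface} for the generic surface $S$.

Conversely, all these maps are Galois invariant, and so they descend by
the principle of 1.4. This is clear in case (i), and was shown in the
proof of Theorem~\ref{main} in case (ii). In case (iii) it follows from
uniqueness, since a conjugate of such a map is a birational map with the
same source and target, and is not the identity.

So the birational maps between the varieties $P_{d,11}$ correspond
bijectively to those of Proposition~\ref{onesurface}. A map which
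commutes with the projections to $\cM_{11}$ preserves $\pi^*\cO(1)$, and
belongs to case (i). For $d=0$ there are four maps, generated by two
commuting involutions.
\end{proof}

The spin curves of genus $11$ form the fixed locus of the inversion of
$P_{10,11}$. Comparing the cases $d=0$ and $d=10$ we obtain:

\begin{Corollary}
Every birational automorphism of $P_{10,11}$ is the identity on the
moduli space of spin curves, whereas $\Bir(P_{0,11})$ acts on $\cR_{11}$
through the group of order two generated by $\iota$.
\end{Corollary}

\bigskip

\end{document}
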